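\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{Every Decision Problem is Equivalent to an $\omega$-Categorical CSP, and the Limits of Stable Templates}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Every Decision Problem is Equivalent to an $\omega$-Categorical CSP}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\struct}[1]{\mathfrak{#1}}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
We prove that every decision problem is polynomial-time Turing equivalent to the CSP of an $\omega$-categorical structure with two binary relations. In particular, if $\mathrm P\ne\mathrm{NP}$, then NP-intermediate $\omega$-categorical CSPs exist. This answers a question of Bodirsky, Bradley-Williams, Hrushovski, and Spiess. We also sharpen their non-dichotomy for stable templates: for every oracle $A$, some stable $\omega$-categorical structure with two binary relations has a $\Sigma_2^{\mathrm P,A}$-complete CSP. Finally, we show that the CSP of a stable $\omega$-categorical structure is NP-hard unless it has an $\omega$-stable $\omega$-categorical template, in which case it is decidable. Hence, if $\mathrm P\ne\mathrm{NP}$, the templates in the first result cannot in general be stable.
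\end{abstract}

\setcounter{tocdepth}{1}
\begingroup\small
\tableofcontents
\endgroup

\section{Introduction}
For a structure $\struct B$ in a finite relational signature, the constraint satisfaction problem $\CSP(\struct B)$ is to decide whether a given finite structure has a homomorphism to the \emph{template} $\struct B$. Finite templates yield only problems that are in P or NP-complete, by the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. At the other extreme, Bodirsky and Grohe~\cite{BG} showed that arbitrary templates yield every decision problem, up to polynomial-time Turing equivalence.

Between these extremes lie the $\omega$-categorical templates, for which polymorphisms still determine the complexity~\cite{BN}. Their CSPs can be undecidable~\cite{BN}, complete for classes of arbitrarily high complexity~\cite{BG,GJKMP}, complete for any level of the polynomial hierarchy~\cite{GR}, and coNP-intermediate if $\mathrm P\ne\mathrm{NP}$~\cite{BG}. The construction in~\cite{BG} writes words on cliques and forbids some of these cliques. An algorithm must then search the input for cliques of unbounded size, so a language $L$ gives a CSP in $\mathrm{coNP}^L$ rather than in $\mathrm P^L$. For this reason the method does not transfer Ladner's theorem~\cite{Ladner} to CSPs inside NP. Bodirsky, Bradley-Williams, Hrushovski, and Spiess record the resulting problem as open~\cite[Question~1]{BBHS}.

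\begin{question}\label{quest:intermediate}
Can the CSP of an $\omega$-categorical structure be NP-intermediate?
\end{question}

Our first theorem removes the search for cliques altogether. For a language $L$, let $L^\wedge$ be the set of finite lists of words all of which belong to $L$.

\begin{theorem}\label{thm:universal}
For every language $L\subsetneq\{0,1\}^*$ there is an $\omega$-categorical structure $\struct B$ with two binary relations such that $\CSP(\struct B)$ and $L^\wedge$ are polynomial-time many-one equivalent. In particular, $\CSP(\struct B)$ and $L$ are polynomial-time Turing equivalent.
\end{theorem}

The passage from $L$ to $L^\wedge$ is unavoidable: a disjoint union of instances is satisfiable exactly when each of them is, so every CSP is many-one equivalent to its own list version. Thus, $\omega$-categoricity places no restriction at all on the polynomial-time degree of a CSP.

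\begin{corollary}\label[corollary]{cor:ladner}
Every CSP is polynomial-time many-one equivalent to the CSP of an $\omega$-categorical structure. If $\mathrm P\ne\mathrm{NP}$, then some $\omega$-categorical structure with two binary relations has an NP-intermediate CSP.
\end{corollary}

The main results of~\cite{BBHS} concern templates that are also \emph{stable}. That paper constructs continuum many CSPs of stable $\omega$-categorical structures with two binary relations. It obtains undecidable ones by counting, and decidable ones beyond any given time-constructible bound by diagonalisation. The exact complexity is determined there only for NP-complete examples. We replace these existence statements by a completeness theorem.

\begin{theorem}\label{thm:stable}
For every language $A$ there is a stable $\omega$-categorical structure with two binary relations whose CSP is $\Sigma_2^{\mathrm P,A}$-complete under polynomial-time many-one reductions.
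\end{theorem}

Hence every Turing degree contains the CSP of such a structure, and the halting problem gives an explicit undecidable example. Other choices of $A$ give complete problems for PSPACE, for EXPTIME, and for $\Sigma_k^{\mathrm P}$ for each $k\ge2$. The last of these shows that the $\Sigma_k^{\mathrm P}$-completeness results of Guzm\'an-Pro and Rydval~\cite{GR} can be attained by stable templates.

The natural common strengthening of the two theorems would say that every decision problem is polynomial-time Turing equivalent to the CSP of a stable $\omega$-categorical structure. This is false unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:obstruction}
Let $\struct B$ be stable and $\omega$-categorical. Then $\CSP(\struct B)$ is NP-hard, or $\struct B$ is homomorphically equivalent to an $\omega$-stable $\omega$-categorical structure. In the latter case $\CSP(\struct B)$ is decidable.
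\end{theorem}

\begin{corollary}\label[corollary]{cor:not-stable}
If $\mathrm P\ne\mathrm{NP}$, then the languages that are polynomial-time Turing equivalent to the CSP of a stable $\omega$-categorical structure form a meagre set.
\end{corollary}

In~\cite{BBHS}, NP-hardness is derived for a particular family of graphs from results on promise colouring. \Cref{thm:obstruction} rests on a more general fact: a model-complete core that interprets a pseudoplane has an NP-hard CSP.

\subsection*{Outline}
\Cref{sec:prelim} fixes terminology and states the criterion that we use for $\omega$-categoricity. \Cref{sec:solid} introduces solid structures, which take the place of cliques, and \Cref{sec:csp} deduces \Cref{thm:universal}. \Cref{sec:stable} proves \Cref{thm:stable} by forbidding labelled expanders in a Hrushovski construction. \Cref{sec:pseudoplanes} proves \Cref{thm:obstruction}. Two proofs by standard methods are deferred to \Cref{app:signature,app:stability}.

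\section{Preliminaries}\label{sec:prelim}
We write $\NN=\{0,1,2,\dots\}$. Reductions are polynomial-time many-one reductions unless stated otherwise.

\paragraph*{Structures and maps.}
Signatures are finite and relational, and templates are countable. The domain of $\struct A$ is $A$. Substructures are induced, and we identify them with their domains. Two structures are \emph{homomorphically equivalent} if each has a homomorphism to the other; they then have the same CSP. A \emph{polymorphism} of $\struct B$ is a homomorphism $\struct B^m\to\struct B$. The \emph{age} of a structure is the class of finite structures that embed into it.

\paragraph*{Model-theoretic tameness.}
A countable structure $\struct B$ is \emph{$\omega$-categorical} if $\Aut(\struct B)$ has finitely many orbits on $B^k$ for every $k$. It is \emph{$\lambda$-stable} if, in every model of its theory, there are at most $\lambda$ complete $1$-types over any set of at most $\lambda$ parameters. It is \emph{stable} if it is $\lambda$-stable for some infinite $\lambda$; equivalently, no formula has the order property. Finite structures count as $\omega$-categorical and $\omega$-stable. Both $\omega$-categoricity and stability pass to structures that are interpretable with finitely many parameters.

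The following lemma lets us work in any signature of arity at most two. It is proved in \Cref{app:signature}.

\begin{lemma}[Two binary relations]\label[lemma]{lem:signature}
Let $\struct B$ be an $\omega$-categorical structure whose relations have arity at most two and whose CSP has an unsatisfiable instance. There is an $\omega$-categorical structure $\struct H$ with two binary relations such that $\CSP(\struct H)$ and $\CSP(\struct B)$ are many-one equivalent. If $\struct B$ is stable, then so is $\struct H$.
\end{lemma}

\subsection{Constructing countable templates}
A \emph{$k$-pointed} structure is a finite structure $\struct A$ with a distinguished tuple $(a_1,\dots,a_k)$, in which repetitions are allowed. For $k$-pointed $\struct A$ and $\struct B$, the structure $\struct A\oplus\struct B$ arises from their disjoint union by identifying $a_j$ with $b_j$ for all $j$. Given a class $\mathcal D$ of finite structures, put $\struct A\sim_k\struct A'$ if
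\[
 \struct A\oplus\struct B\in\mathcal D\iff\struct A'\oplus\struct B\in\mathcal D
 \qquad\text{for every $k$-pointed }\struct B .
\]
We say that $\mathcal D$ has \emph{finite index} if $\sim_k$ has finitely many classes for every $k$.

\begin{theorem}[{Bodirsky, Hils, and Martin~\cite{BHM}; see also~\cite[Section~4.1]{BKR}}]\label{thm:index}
Let $\mathcal D$ be a nonempty class of finite structures that is closed under disjoint unions and inverse homomorphisms. Then $\mathcal D=\CSP(\struct B)$ for some $\omega$-categorical $\struct B$ if and only if $\mathcal D$ has finite index.
\end{theorem}

Every class definable in monadic second-order logic (MSO) has finite index, by the Feferman--Vaught theorem for MSO~\cite{Makowsky}. Bodirsky, Kn\"auer, and Rudolph~\cite{BKR} combined these two facts to construct $\omega$-categorical templates. Our classes will be intersections of infinitely many MSO-definable classes, so a further argument is needed.

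\section{Solid structures}\label{sec:solid}
We need a substitute for large cliques with three properties. It must be preserved by homomorphisms, it must not be split by small separators, and its occurrences must be computable in polynomial time. Cliques lack the third property and highly connected subgraphs lack the first. Our solution is to measure connectivity by deleting colour classes instead of single vertices. The colours are read off from the structure itself, and their number grows with a level $i$.

Let $\tau$ consist of unary symbols $O,Q_0,Q_1,Q_\#$ and binary symbols $S,E$. All structures in this section and the next are finite $\tau$-structures. The words \emph{neighbour} and \emph{connected} refer to the symmetric closure of $E$. A subset of a structure is \emph{dominating} if every vertex outside it has a neighbour in it. Connected sets are nonempty.

A number $t\in\NN$ is a \emph{position} of $y$ in $\struct Y$ if $\struct Y$ contains a directed $S$-walk of length $t$ from a vertex in $O$ to $y$. A vertex may have many positions or none. Let $Y_t$ be the set of vertices with position $t$ in $\struct Y$, and put $Y_T\coloneqq\bigcup_{t\in T}Y_t$ for $T\subseteq\NN$. Positions are always computed inside the named structure, so $\struct Y\subseteq\struct X$ gives $Y_t\subseteq X_t$.

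For $i\ge1$, let $\rho_i(t)\in\FF_2^i$ consist of the last $i$ binary digits of $t$. An \emph{$i$-test} is a set $\rho_i^{-1}(H)\subseteq\NN$, where $H$ is an affine hyperplane of $\FF_2^i$. We use three properties.
\begin{description}
\item[(T1)] There are fewer than $2^{i+1}$ $i$-tests, and each contains exactly half of the numbers below $2^i$.
\item[(T2)] Every $i$-test is an $(i+1)$-test.
\item[(T3)] Any union of at most $i$ residue classes modulo $2^i$ is disjoint from some $i$-test.
\end{description}
For (T3), note that any $i$ points of $\FF_2^i$ lie in an affine hyperplane, whose complement is again an affine hyperplane.

\begin{definition}
A structure $\struct Y$ is \emph{$i$-full} if $Y_t\ne\varnothing$ for all $t<2^i$. It is \emph{$i$-solid} if it is $i$-full and $Y_T$ is connected and dominating for every $i$-test $T$. It is \emph{$i$-coherent} if any two positions of the same vertex are congruent modulo $2^i$.
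\end{definition}

An $i$-solid structure is connected, and by (T2) it is $j$-solid for $1\le j\le i$.

\subsection{Homomorphisms and separators}

\begin{lemma}[Images]\label[lemma]{lem:image}
Let $h\colon\struct Y\to\struct Z$ be a surjective homomorphism. Then $h(Y_t)\subseteq Z_t$ for all $t$. If $\struct Y$ is $i$-solid, then so is $\struct Z$.
\end{lemma}
\begin{proof}
Homomorphisms preserve $O$ and $S$-walks, which proves the first claim and the preservation of fullness. For an $i$-test $T$, the set $h(Y_T)$ is connected and dominating in $\struct Z$. Every superset of such a set is again connected and dominating, and $Z_T\supseteq h(Y_T)$.
\end{proof}

\begin{lemma}[Separators]\label[lemma]{lem:separator}
Let $\struct Y$ be $i$-solid and $i$-coherent. Suppose that $Y=U\cup V$, that $|U\cap V|\le i$, and that no vertex of $U\setminus V$ has a neighbour in $V\setminus U$. Then $Y=U$ or $Y=V$.
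\end{lemma}
\begin{proof}
By coherence, the positions of the vertices in $U\cap V$ lie in at most $i$ residue classes modulo $2^i$. By (T3), some $i$-test $T$ satisfies $Y_T\cap U\cap V=\varnothing$. Being connected, $Y_T$ lies in $U\setminus V$ or in $V\setminus U$. Since $Y_T$ is dominating, the other of these two sets is empty.
\end{proof}

\subsection{The enumeration lemma}
The next lemma is the reason for the definition. It bounds the number of maximal $i$-solid substructures by a polynomial that does not depend on $i$. The counting step is an application of H\"older's inequality of the kind familiar from the Loomis--Whitney inequality.

\begin{lemma}[Enumeration]\label[lemma]{lem:enumeration}
Given a structure $\struct X$ with $n$ vertices and $i\ge1$ with $2^i\le2n$, one can compute in time polynomial in $n$ a family of at most $n^2$ $i$-solid substructures of $\struct X$ such that every $i$-solid substructure of $\struct X$ is contained in one of them.
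\end{lemma}
\begin{proof}
If $\struct X$ is not $i$-full, return the empty family. Otherwise we grow a tree of $i$-full substructures with root $\struct X$. An $i$-solid node is returned and has no children. At any other node $\struct Z$, choose an $i$-test $T$ such that $Z_T$ is not both connected and dominating. For each connected component $K$ of $Z_T$, let $\struct Z^K$ be the substructure of $\struct Z$ consisting of $K$ and the neighbours of its vertices. The children of $\struct Z$ are those $\struct Z^K$ that are $i$-full.

Since $K$ is a component of $Z_T$,
\begin{equation}\label{eq:component}
 Z^K\cap Z_T=K .
\end{equation}
It follows that $Z^K\ne Z$: either $Z_T$ has a second component, or $K=Z_T$ is not dominating. So every branch has at most $n$ nodes.

Let $\struct Y\subseteq\struct Z$ be $i$-solid. Then $Y_T$ is a connected subset of $Z_T$, so it lies in one component $K$. As $Y_T$ dominates $\struct Y$, we have $\struct Y\subseteq\struct Z^K$, and in particular $\struct Z^K$ is $i$-full. By induction, every $i$-solid substructure of $\struct X$ lies in a returned node.

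To bound the size of the tree, put $r\coloneqq2^i$ and
\[
 \mu(\struct Z)\coloneqq\prod_{t<r}|Z_t|^{2/r}.
\]
Every node satisfies $1\le\mu(\struct Z)\le n^2$. Let $T$ be the test chosen at $\struct Z$, and let $T'\coloneqq\{t\in T:t<r\}$. For $t\in T'$, equation~\eqref{eq:component} gives $(Z^K)_t\subseteq Z_t\cap K$, so these subsets of $Z_t$ are pairwise disjoint as $K$ varies. Since $|T'|=r/2$, H\"older's inequality yields
\[
 \sum_K\prod_{t\in T'}|(Z^K)_t|^{2/r}
 \le\prod_{t\in T'}\Bigl(\sum_K|(Z^K)_t|\Bigr)^{2/r}
 \le\prod_{t\in T'}|Z_t|^{2/r}.
\]
For the remaining $t<r$ we use $|(Z^K)_t|\le|Z_t|$, and obtain $\sum_K\mu(\struct Z^K)\le\mu(\struct Z)$. Hence the tree has at most $n^2$ leaves and at most $n^3$ nodes.

Each node is processed in polynomial time. There are fewer than $4n$ tests, the sets $Z_t$ for $t<r$ are found by iteration, and the sets $Z_T$ are found by a reachability computation on $Z\times\mathbb Z/r\mathbb Z$.
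\end{proof}

\section{Constraint satisfaction consequences}\label{sec:csp}
Fix a language $L\subsetneq\{0,1\}^*$. As in~\cite{BG}, we write words along a path and forbid those outside $L$. A structure $\struct Y$ \emph{spells} the word $w=w_0\cdots w_{\ell-1}$ if $Y_t$ meets $Q_{w_t}$ for every $t<\ell$ and $Y_\ell$ meets $Q_\#$.

\begin{definition}
An \emph{$i$-defect} of $\struct X$ is an $i$-solid substructure $\struct Y$ that satisfies at least one of the following.
\begin{description}
\item[(D1)] $\struct Y$ is not $(i+1)$-coherent.
\item[(D2)] For some $t<2^i$, the set $Y_t$ meets at least two of $Q_0,Q_1,Q_\#$.
\item[(D3)] $\struct Y$ spells a word $w\notin L$ with $|w|<2^i$.
\end{description}
Let $\mathcal D_L$ be the class of structures that have no $i$-defect for any $i\ge1$.
\end{definition}

Condition (D1) links consecutive levels. Excluding it at level $i$ provides the coherence that \Cref{lem:separator} needs at level $i+1$.

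\subsection{Finite index}

\begin{proposition}\label[proposition]{prop:template}
There is an $\omega$-categorical $\tau$-structure whose CSP is $\mathcal D_L$.
\end{proposition}
\begin{proof}
Conditions (D1)--(D3) are preserved by homomorphisms. By \Cref{lem:image}, the image of an $i$-defect therefore induces an $i$-defect, and $\mathcal D_L$ is closed under inverse homomorphisms. It is closed under disjoint unions because defects are connected, and it contains every structure in which $O$ is empty. By \Cref{thm:index}, it remains to show that $\mathcal D_L$ has finite index.

Fix $k$, and put $i\coloneqq\max\{k,2\}$. Let $\mathcal D^{<i}$ be the class of structures with no $j$-defect for $1\le j<i$. This class is MSO-definable. Indeed, for fixed $j$ the following can be expressed in MSO inside a quantified set: having a given position, having a position in a given residue class modulo $2^{j+1}$, connectedness, and domination. Moreover, only finitely many tests and words are involved. So $\mathcal D^{<i}$ has finite index.

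For a $k$-pointed $\struct A$, let $\tr(\struct A)$ be the $k$-pointed substructure induced on the distinguished elements. We claim that, for all $k$-pointed $\struct A$ and $\struct B$,
\begin{equation}\label{eq:glue}
 \struct A\oplus\struct B\in\mathcal D_L\iff
 \struct A\oplus\struct B\in\mathcal D^{<i},\quad
 \struct A\oplus\tr(\struct B)\in\mathcal D_L,\quad
 \tr(\struct A)\oplus\struct B\in\mathcal D_L .
\end{equation}
Let $U$ and $V$ be the images of $A$ and $B$ in $\struct A\oplus\struct B$. They induce $\struct A\oplus\tr(\struct B)$ and $\tr(\struct A)\oplus\struct B$, respectively, which gives the forward implication.

Conversely, assume the three conditions on the right, and let $\struct Y$ be a $j$-defect of $\struct A\oplus\struct B$. Then $j\ge i$, so $\struct Y$ is both $i$-solid and $(i-1)$-solid. It is not an $(i-1)$-defect, so it is $i$-coherent by (D1). We have $|U\cap V|\le k\le i$, and every $E$-edge lies within $U$ or within $V$. By \Cref{lem:separator}, $Y\subseteq U$ or $Y\subseteq V$. This contradicts the second or the third condition and proves~\eqref{eq:glue}.

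By~\eqref{eq:glue}, the $\sim_k$-class of $\struct A$ with respect to $\mathcal D_L$ is determined by three data: its class with respect to $\mathcal D^{<i}$, the isomorphism type of $\tr(\struct A)$, and the set of isomorphism types of structures $\tr(\struct B)$ with $\struct A\oplus\tr(\struct B)\in\mathcal D_L$. Since $\tr(\struct B)$ has at most $k$ elements, each of the three has only finitely many possible values.
\end{proof}

\subsection{The two reductions}

\begin{proposition}\label[proposition]{prop:reductions}
The problems $\mathcal D_L$ and $L^\wedge$ are many-one equivalent.
\end{proposition}
\begin{proof}
Given a word $w$, choose the least $i\ge1$ with $|w|<2^i$. Let $\struct X_w$ have domain $\{0,\dots,2^i-1\}$, with $O=\{0\}$, with $S$ the successor relation, and with $E$ the set of all pairs of distinct vertices. Put $t$ in $Q_{w_t}$ for $t<|w|$, and put $|w|$ in $Q_\#$. In any substructure, the only possible position of the vertex $t$ is $t$. So (D1) and (D2) never hold, and no word other than $w$ is spelled. The structure $\struct X_w$ itself is $i$-solid and spells $w$. Hence $\struct X_w\in\mathcal D_L$ if and only if $w\in L$. Taking disjoint unions reduces $L^\wedge$ to $\mathcal D_L$.

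For the converse, let $\struct X$ have $n\ge1$ vertices, and let $m\ge1$ be least with $n<2^{m+1}$. Then $2^m\le2n$. If $\struct X$ has no $m$-defect, then it has no $i$-solid substructure with $i>m$. Indeed, such a substructure $\struct Y$ would be $m$-solid and hence $(m+1)$-coherent. The $2^{m+1}>n$ nonempty sets $Y_t$ with $t<2^{m+1}$ would then be pairwise disjoint. Thus, only the levels $i\le m$ need to be examined.

For each $i\le m$, compute the family from \Cref{lem:enumeration}. Conditions (D1)--(D3) pass to larger structures, so $\struct X$ has an $i$-defect if and only if some member of this family is one. Conditions (D1) and (D2) can be checked in polynomial time. If some member satisfies one of them, output a fixed list outside $L^\wedge$. Otherwise, the failure of (D2) ensures that each member of the $i$-th family spells at most one word of length less than $2^i$, and this word is easy to read off. Output the list of all these words. It belongs to $L^\wedge$ exactly when $\struct X\in\mathcal D_L$.
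\end{proof}

\begin{proof}[Proof of \Cref{thm:universal}]
Combine \Cref{prop:template,prop:reductions} with \Cref{lem:signature}.
\end{proof}

\begin{proof}[Proof of \Cref{cor:ladner}]
A CSP without unsatisfiable instances has a one-element template. Any other CSP, encoded as a language $L$, is many-one equivalent to $L^\wedge$ by disjoint unions, and \Cref{thm:universal} applies.

If $\mathrm P\ne\mathrm{NP}$, there is a language $L\in\mathrm{NP}\setminus\mathrm P$ that is not NP-hard even under polynomial-time Turing reductions~\cite{Ladner}. Then $L^\wedge\in\mathrm{NP}$, so the CSP supplied by \Cref{thm:universal} is NP-intermediate.
\end{proof}

\section{Stable templates of prescribed complexity}\label{sec:stable}
We use the Hrushovski construction~\cite{Hrushovski88} in the form presented in~\cite{BBHS}. There the parameter $\alpha$ varies and carries the information. Here we fix $\alpha$ and store the information in forbidden labelled expanders.

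\subsection{Controlled predimension classes}
Let $\alpha$ be the explicit irrational number with $9<\alpha<10$ from~\cite[Appendix~G]{BBHS}, which is due to Pantano. Let $\eta(j)$ be the distance from $\alpha$ to the largest rational below $\alpha$ with denominator at most $j$. For $n\in\NN$ and a finite graph $\struct A$ with $e(\struct A)$ edges, put
\[
 F(n)\coloneqq\sum_{j=1}^n\eta(j),\qquad\delta(\struct A)\coloneqq\alpha|A|-e(\struct A).
\]
Let $\mathcal C$ be the class of finite graphs all of whose induced subgraphs $\struct A$ satisfy $\delta(\struct A)\ge F(|A|)$. We call $\struct A\subseteq\struct B$ \emph{closed} in $\struct B$ if $\delta(\struct A)<\delta(\struct B')$ for all finite $\struct B'$ with $\struct A\subsetneq\struct B'\subseteq\struct B$. The \emph{free amalgam} of $\struct B_1$ and $\struct B_2$ over $\struct A=\struct B_1\cap\struct B_2$ is their union, with no further edges.

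We take the following facts from~\cite[Sections~2.1, 3, and~5 and Appendix~G]{BBHS}.
\begin{description}
\item[(H1)] $F(n)\to\infty$, and the rational number $\alpha n-F(n)$ is computable in time polynomial in $n$.
\item[(H2)] Closedness is transitive. If $\struct A$ is closed in $\struct B_1,\struct B_2\in\mathcal C$, then the free amalgam belongs to $\mathcal C$, and $\struct B_1,\struct B_2$ are closed in it.
\item[(H3)] Every subset $A$ of a graph in $\mathcal C$ lies in a closed subgraph whose size is bounded in terms of $|A|$.
\end{description}
A \emph{labelled graph} assigns to each vertex one label from a fixed finite set, and the labels are represented by unary relations. Labels play no role in $\delta$. Let $\mathcal K$ be a class of labelled graphs with underlying graphs in $\mathcal C$. Call $\mathcal K$ \emph{free} if it has a nonempty member and is closed under isomorphisms, substructures, and free amalgams over substructures that are closed in both factors.

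By (H2), (H3), and the amalgamation theorem recalled in~\cite[Section~2.1]{BBHS}, a free class $\mathcal K$ is the age of a countable $\omega$-categorical structure $\struct M$ in which every isomorphism between finite closed substructures extends to an automorphism. We call $\struct M$ the \emph{limit} of $\mathcal K$. The next statement is proved in \Cref{app:stability}.

\begin{proposition}\label[proposition]{prop:stability}
The limit of every free class is stable.
\end{proposition}

\subsection{Words on expanders}
For all sufficiently large primes $q\equiv1\pmod4$, Lubotzky, Phillips, and Sarnak~\cite{LPS} construct a connected simple $18$-regular graph on $\Theta(q^3)$ vertices with second largest eigenvalue at most $2\sqrt{17}$. The construction takes time polynomial in $q$. Hence, in time polynomial in $n$, we can compute such a graph $\struct G_n$ with at least $n$ vertices and a fixed order of its vertices. The eigenvalue bound on edge expansion (see~\cite{HLW}) gives
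\begin{equation}\label{eq:expansion}
 |\partial U|\ge\tfrac12\bigl(18-2\sqrt{17}\bigr)|U|\ge4|U|
 \qquad\text{whenever }|U|\le|G_n|/2,
\end{equation}
where $\partial U$ is the set of edges with exactly one end in $U$.

Give the first vertex of $\struct G_n$ the colour $0$. Colour the others greedily with $1,\dots,325$ so that vertices at distance one or two have different colours. A colour-preserving automorphism fixes the first vertex and every neighbour of a fixed vertex, so it is the identity.

Our labels are pairs of a colour and a \emph{letter} from $\{0,1,\square\}$. For $z\in\{0,1\}^n$, let $\struct G_z$ be the coloured graph $\struct G_n$ in which the first $n$ vertices carry the letters of $z$ and all others carry $\square$.

\begin{lemma}\label[lemma]{lem:expanders}
Let $z$ and $z'$ be words.
\begin{enumerate}[(i)]
\item The underlying graph of $\struct G_z$ belongs to $\mathcal C$.
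\item If $\struct G_{z'}$ embeds into $\struct G_z$, then $z'=z$.
\item If $\struct A$ is closed in $\struct B_1$ and $\struct B_2$, then every copy of $\struct G_z$ in their free amalgam lies in $\struct B_1$ or in $\struct B_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every induced subgraph $\struct A$ has at most $9|A|$ edges, and $\eta(j)\le\alpha-9$ for all $j$. So $\delta(\struct A)\ge(\alpha-9)|A|\ge F(|A|)$.

(ii) An embedding between connected $18$-regular graphs is surjective. Counting the letters other than $\square$ gives $|z'|=|z|$. The embedding is therefore a colour-preserving automorphism of $\struct G_{|z|}$, and hence the identity.

(iii) Otherwise, the copy meets both $B_1\setminus A$ and $B_2\setminus A$. By symmetry, its intersection $U$ with $B_1\setminus A$ contains at most half of its vertices. By~\eqref{eq:expansion}, the number of edges of the copy that meet $U$ is $(18|U|+|\partial U|)/2\ge11|U|$. Since the amalgam is free, all these edges lie in $A\cup U$. Thus $\delta(A\cup U)-\delta(A)\le(\alpha-11)|U|<0$, contrary to $\struct A$ being closed in $\struct B_1$.
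\end{proof}

For a language $L$, let $\mathcal K_L$ consist of the labelled graphs whose underlying graph is in $\mathcal C$ and which embed no $\struct G_z$ with $z\notin L$. By (H2) and \Cref{lem:expanders}, this class is free, and
\begin{equation}\label{eq:word}
 \struct G_z\in\mathcal K_L\iff z\in L .
\end{equation}
For a labelled graph $\struct Y$, let $\struct Y^+$ be its expansion by the relation $N$ of non-adjacency between distinct vertices and by one unary relation for each set of labels. Let $\struct M_L$ be the limit of $\mathcal K_L$. The definable expansion $\struct M_L^+$ is $\omega$-categorical, and it is stable by \Cref{prop:stability}.

\begin{proof}[Proof of \Cref{thm:stable}]
Let $K$ be $\Sigma_2^{\mathrm P,A}$-complete, and write $\hat x\coloneqq1^{|x|}0x$. There are a polynomial $p$ and a language $L\in\mathrm{coNP}^A$ such that
\[
 x\in K\iff\hat xy\in L\text{ for some }y\in\{0,1\}^{p(|x|)}.
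\]
We show that $\CSP(\struct M_L^+)$ is $\Sigma_2^{\mathrm P,A}$-complete. The theorem then follows from \Cref{lem:signature}.

Given $x$, put $n\coloneqq|\hat x|+p(|x|)$ and form an instance on the vertices of $\struct G_n$. Impose $E$ on edges and $N$ on non-edges, and prescribe the colour of every vertex. Require the first $|\hat x|$ letters to be those of $\hat x$, the next $p(|x|)$ letters to lie in $\{0,1\}$, and the others to be $\square$. Since $E$ and $N$ are irreflexive, the solutions of this instance are exactly the embeddings into $\struct M_L$ of the labelled graphs $\struct G_{\hat xy}$ with $|y|=p(|x|)$. By~\eqref{eq:word}, a solution exists if and only if $x\in K$.

For the upper bound, an instance $\struct X$ with $n$ vertices is satisfiable if and only if there are a labelled graph $\struct Y\in\mathcal K_L$ with at most $n$ vertices and a homomorphism $\struct X\to\struct Y^+$. We guess both. Membership of $\struct Y$ in $\mathcal K_L$ says that every set of $k$ vertices spans at most $\alpha k-F(k)$ edges, and that $z\in L$ for every word $z$ with $|z|\le n$ and every embedding of $\struct G_z$ into $\struct Y$. By (H1) and the choice of $L$, this is a $\mathrm{coNP}^A$ condition.
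\end{proof}

\section{CSP complexity of pseudoplanes}\label{sec:pseudoplanes}
A \emph{pseudoplane} consists of nonempty sets of points and lines together with an incidence relation. Every point lies on infinitely many lines, any two distinct points lie on only finitely many common lines, and the same holds with points and lines interchanged. An $\omega$-categorical structure is a \emph{model-complete core} if all its endomorphisms are elementary. We use the following published results.
\begin{description}
\item[(C1)] Every $\omega$-categorical structure is homomorphically equivalent to an $\omega$-categorical model-complete core. In such a core, every orbit of tuples is primitively positively definable, and hence preserved by all polymorphisms. Naming finitely many elements gives another model-complete core with a polynomial-time equivalent CSP~\cite{Cores,Book}.
\item[(C2)] An $\omega$-categorical model-complete core has an NP-hard CSP unless it has a polymorphism $s$ and endomorphisms $e_1,e_2$ that satisfy the \emph{pseudo-Siggers identity}~\cite{BP}
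\[
 e_1\bigl(s(x,y,x,z,y,z)\bigr)=e_2\bigl(s(y,x,z,x,z,y)\bigr).
\]
\item[(C3)] A stable $\omega$-categorical structure that is not $\omega$-stable interprets a pseudoplane, possibly with parameters~\cite{Lachlan}.
\item[(C4)] The theory of an $\omega$-stable $\omega$-categorical structure is quasi-finitely axiomatisable. In particular, in a finite signature it is recursively axiomatisable~\cite{Hrushovski89}; see also~\cite{CH}.
\end{description}

For $\bar\jmath,\bar k\in\NN^m$, write $\bar\jmath<\bar k$ if the inequality is strict in every coordinate. A \emph{row in direction $i$} is a subset of $\NN^m$ obtained by fixing all coordinates except the $i$-th.

\begin{lemma}[Grids]\label[lemma]{lem:grid}
If a function $f$ on $\NN^m$ takes at most $t$ values on every row, then $f(\bar\jmath)=f(\bar k)$ for some $\bar\jmath<\bar k$.
\end{lemma}
\begin{proof}
Take $n>mt$ and $W_0\coloneqq\{1,\dots,n\}^m$. Let $W_i$ consist of the elements of $W_{i-1}$ that are followed, on their row in direction $i$, by an element of $W_{i-1}$ with the same value. Each such row loses at most $t$ elements, so $|W_m|\ge n^m-mtn^{m-1}>0$. Start at some $\bar\jmath\in W_m$ and move successively in the directions $m,m-1,\dots,1$ into $W_{m-1},\dots,W_0$. The value stays the same and every coordinate increases.
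\end{proof}

The following theorem does not assume stability. Note also that the interpretation need not be primitive positive.

\begin{theorem}\label{thm:pseudoplane}
If an $\omega$-categorical model-complete core $\struct C$ interprets a pseudoplane with parameters, then $\CSP(\struct C)$ is NP-hard.
\end{theorem}
\begin{proof}
By (C1), we may name the parameters. Points and lines are then classes $[p]$ and $[\ell]$ of tuples under definable equivalence relations, and $\Aut(\struct C)$ acts on them. By $\omega$-categoricity, there is a $t$ such that any two distinct points lie on at most $t$ common lines.

\emph{Choice of an incident pair.}
For a point, line, or tuple $x$, let $a(x)$ be the set of points and lines that have a finite orbit under the stabiliser of $x$. By $\omega$-categoricity, $a(x)$ is finite, and its size is bounded as $x$ ranges over points and lines. Choose a point or line $x$ with $|a(x)|$ maximal, and choose $y\notin a(x)$ incident with $x$. Then $x\notin a(y)$, since otherwise $a(x)\subsetneq a(y)$. So there are an incident point $b$ and line $c$ with $c\notin a(b)$ and $b\notin a(c)$.

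Let $p_0$ represent $b$. Some automorphism $\sigma$ fixes $b$ and moves $c$ out of the finite set $a(p_0)$. Then $p\coloneqq\sigma^{-1}(p_0)$ represents $b$, and $c\notin a(p)$. In the same way, choose a representative $\ell$ of $c$ with $b\notin a(\ell)$. Let $\Omega$ be the orbit of $(p,\ell)$. Every pair in $\Omega$ represents an incident point and line.

\emph{Choice of sequences.}
Since $c\notin a(p)$, there are tuples $\ell_0,\ell_1,\dots$ representing distinct lines with $(p,\ell_j)\in\Omega$. By Ramsey's theorem, we may assume that all pairs $(\ell_j,\ell_k)$ with $j<k$ lie in one orbit $\Omega_L$. Likewise, since $b\notin a(\ell)$, there are $q_0,q_1,q_2$ representing distinct points such that all $(q_j,\ell)$ lie in $\Omega$, and $(q_0,q_1)$ and $(q_1,q_2)$ lie in one orbit $\Omega_P$. Moving $(q_1,\ell)$ to $(p,\ell_j)$ by an automorphism gives tuples $p_j^-,p_j^+$ with
\[
 (p_j^-,\ell_j),\,(p_j^+,\ell_j)\in\Omega,\qquad (p_j^-,p),\,(p,p_j^+)\in\Omega_P .
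\]
Pairs in $\Omega_P$ represent distinct points, and pairs in $\Omega_L$ represent distinct lines.

\emph{One coordinate controls the polymorphism.}
Suppose that $s,e_1,e_2$ are as in (C2), and apply $s$ to tuples componentwise. By (C1), it preserves $\Omega$, $\Omega_P$, and $\Omega_L$. Define
\[
 f(j_1,\dots,j_6)\coloneqq[s(\ell_{j_1},\dots,\ell_{j_6})].
\]
Preservation of $\Omega_L$ gives
\begin{equation}\label{eq:distinct}
 f(\bar\jmath)\ne f(\bar k)\qquad\text{whenever }\bar\jmath<\bar k .
\end{equation}
By \Cref{lem:grid}, $f$ takes more than $t$ values on some row, say in direction $i$. We claim that $f$ takes at most $t$ values whenever its $i$-th argument is fixed.

To ease notation, let $i=1$, and let the row be $\NN\times\{(j_2,\dots,j_6)\}$. Put
\[
 u\coloneqq s(p,\dots,p),\qquad u^-\coloneqq s(p,p^-_{j_2},\dots,p^-_{j_6}).
\]
By preservation of $\Omega$, both $[u]$ and $[u^-]$ lie on $f(k,j_2,\dots,j_6)$ for every $k$. These are more than $t$ lines, so $[u]=[u^-]$. Now fix any $k$, and put $u^+\coloneqq s(p_k^+,p,\dots,p)$. Preservation of $\Omega_P$ gives $(u^-,u^+)\in\Omega_P$, so $[u^+]\ne[u^-]=[u]$. Both $[u]$ and $[u^+]$ lie on $f(k,k_2,\dots,k_6)$ for all $k_2,\dots,k_6$. There are at most $t$ such lines, which proves the claim.

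\emph{The identity fails.}
The two sides of the pseudo-Siggers identity have different variables in the $i$-th place. Substitute $\ell_j$ for the one on the left, $\ell_k$ for the one on the right, and $\ell_j$ for the third variable. Let $g(j,k)$ and $g'(j,k)$ be the lines represented by the resulting values of $s$ on the left and on the right. By the claim, $g$ takes at most $t$ values for fixed $j$, and $g'$ takes at most $t$ values for fixed $k$.

Since $e_1$ and $e_2$ are elementary, the identity gives
\[
 g(j,k)=g(j',k')\iff g'(j,k)=g'(j',k').
\]
So $g$ takes at most $t$ values on every row of $\NN^2$. By \Cref{lem:grid}, $g(j,k)=g(j',k')$ for some $j<j'$ and $k<k'$. This contradicts~\eqref{eq:distinct}. Hence $\CSP(\struct C)$ is NP-hard by (C2).
\end{proof}

\begin{proof}[Proof of \Cref{thm:obstruction}]
Let $\struct C$ be a model-complete core with homomorphisms $g\colon\struct C\to\struct B$ and $h\colon\struct B\to\struct C$. Then $\struct C$ is stable. This is known~\cite{BBM}, and the argument is short. By (C1), every formula is equivalent in $\struct C$ to an existential positive formula $\varphi$. Since $h\circ g$ is elementary, $\struct C\models\varphi(\bar c)$ if and only if $\struct B\models\varphi(g(\bar c))$. So the order property would pass from $\struct C$ to $\struct B$.

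If $\struct C$ is not $\omega$-stable, then $\CSP(\struct B)=\CSP(\struct C)$ is NP-hard by (C3) and \Cref{thm:pseudoplane}. Otherwise, the complete theory of $\struct C$ is decidable by (C4), and hence so is $\CSP(\struct C)$.
\end{proof}

\begin{proof}[Proof of \Cref{cor:not-stable}]
For a clocked polynomial-time oracle machine, the set of oracles with which it decides SAT is closed in Cantor space. If this set had nonempty interior, it would contain a finite language, and SAT would be in P. So the languages that are NP-hard under Turing reductions form a meagre set. The decidable languages form a countable set. By \Cref{thm:obstruction}, these two sets contain every language that is equivalent to the CSP of a stable $\omega$-categorical structure.
\end{proof}

\section{Conclusion}
The CSPs of $\omega$-categorical structures occupy every polynomial-time Turing degree, and the same many-one degrees as arbitrary CSPs. Stable $\omega$-categorical templates still reach every Turing degree and every class $\Sigma_2^{\mathrm P,A}$. However, their CSPs are NP-hard as soon as the model-complete core is not $\omega$-stable.

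Our results do not fully classify the degrees of stable templates. We do not know whether \Cref{thm:stable} holds with $\mathrm{NP}^A$ in place of $\Sigma_2^{\mathrm P,A}$. We also do not decide whether a stable $\omega$-categorical structure can have an NP-intermediate CSP. By \Cref{thm:obstruction}, the model-complete core of any such structure is $\omega$-stable. This applies in particular to the first-order reducts of Hrushovski graphs proposed as candidates in~\cite{BBHS}. The stable case of Question~\ref{quest:intermediate} thus reduces to the following question, which concerns only countably many structures by (C4).

\begin{question}
Is the CSP of every $\omega$-stable $\omega$-categorical structure in P or NP-hard?
\end{question}

\begin{thebibliography}{99}
\bibitem{BP} L.~Barto and M.~Pinsker. Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems). \emph{SIAM J. Comput.}, 49(2), 2020.
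\bibitem{Cores} M.~Bodirsky. Cores of countably categorical structures. \emph{Log. Methods Comput. Sci.}, 3(1), 2007.
\bibitem{Book} M.~Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.
\bibitem{BBM} M.~Bodirsky, B.~Bodor, and P.~Marimon. Taking model-complete cores. Preprint.
\bibitem{BBHS} M.~Bodirsky, D.~Bradley-Williams, E.~Hrushovski, and C.~Spiess. A non-dichotomy for CSPs of stable $\omega$-categorical structures. arXiv:2610.19940, 2026.
\bibitem{BG} M.~Bodirsky and M.~Grohe. Non-dichotomies in constraint satisfaction complexity. In \emph{ICALP}, 2008.
\bibitem{BHM} M.~Bodirsky, M.~Hils, and B.~Martin. On the scope of the universal-algebraic approach to constraint satisfaction. \emph{Log. Methods Comput. Sci.}, 8(3), 2012.
\bibitem{BKR} M.~Bodirsky, S.~Kn\"auer, and S.~Rudolph. Datalog-expressibility for monadic and guarded second-order logic. In \emph{ICALP}, 2021. Full version: arXiv:2010.05677.
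\bibitem{BN} M.~Bodirsky and J.~Ne\v{s}et\v{r}il. Constraint satisfaction with countable homogeneous templates. \emph{J. Logic Comput.}, 16(3), 2006.
\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.
\bibitem{CH} G.~Cherlin and E.~Hrushovski. \emph{Finite Structures with Few Types}. Princeton University Press, 2003.
\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.}, 28(1), 1998.
\bibitem{GJKMP} P.~Gillibert, J.~Jonu\v{s}as, M.~Kompatscher, A.~Mottet, and M.~Pinsker. When symmetries are not enough: a hierarchy of hard constraint satisfaction problems. \emph{SIAM J. Comput.}, 51(2), 2022.
\bibitem{GR} S.~Guzm\'an-Pro and J.~Rydval. The polynomial hierarchy and $\omega$-categorical CSPs. arXiv:2604.24539, 2026.
\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4), 2006.
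\bibitem{Hrushovski88} E.~Hrushovski. A stable $\aleph_0$-categorical pseudoplane. Unpublished notes, 1988.
\bibitem{Hrushovski89} E.~Hrushovski. Totally categorical structures. \emph{Trans. Amer. Math. Soc.}, 313:131--159, 1989.
\bibitem{Lachlan} A.~H. Lachlan. Two conjectures regarding the stability of $\omega$-categorical theories. \emph{Fund. Math.}, 81:133--145, 1974.
\bibitem{Ladner} R.~E. Ladner. On the structure of polynomial time reducibility. \emph{J. ACM}, 22(1), 1975.
\bibitem{LPS} A.~Lubotzky, R.~Phillips, and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8(3), 1988.
\bibitem{Makowsky} J.~A. Makowsky. Algorithmic uses of the Feferman--Vaught theorem. \emph{Ann. Pure Appl. Logic}, 126, 2004.
\bibitem{Wagner} F.~O. Wagner. Relational structures and dimensions. In \emph{Automorphisms of First-Order Structures}. Oxford University Press, 1994.
\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM}, 67(5), 2020.
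\end{thebibliography}

\appendix

\section{Reduction to two binary relations}\label{app:signature}
The use of levels below is in the spirit of the reduction of Feder and Vardi to balanced digraphs~\cite{FV}.

\begin{proof}[Proof of \Cref{lem:signature}]
Replace each unary relation $Q$ by $\{(a,a):a\in Q\}$. This does not change the many-one degree, since a constraint on the new relation can be removed by identifying its two variables and imposing $Q$. Let $R_1,\dots,R_m$ be the resulting binary relations, and let $R_0$ be equality. The domain of $\struct H$ is $B\times\{0,\dots,m\}$ together with new elements $d_1,\dots,d_m$. Its relations are
\begin{align*}
 U&\coloneqq\{((b,i),(b,i+1)):b\in B,\ 0\le i<m\}\cup\{(d_i,d_{i+1}):1\le i<m\},\\
 V&\coloneqq\{((a,i),(b,i)):0\le i\le m,\ (a,b)\in R_i\}\cup\{(d_i,d_i):1\le i\le m\}.
\end{align*}
The structure $\struct H$ is finite or interpretable in $\struct B$ with finitely many parameters. It therefore inherits $\omega$-categoricity and stability.

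Given an instance of $\CSP(\struct B)$, replace each variable $x$ by a directed $U$-path $x_0,\dots,x_m$, and each constraint $R_i(x,y)$ by $V(x_i,y_i)$. Such a path can only be mapped onto a set $\{b\}\times\{0,\dots,m\}$, so the two instances are equisatisfiable.

Conversely, consider a connected component $\struct Y$ of an instance of $\CSP(\struct H)$. If it is satisfiable, it has an integer-valued level function that increases by one along $U$, is constant along $V$, and takes at most $m+1$ values. Such a function is unique up to translation and can be found in polynomial time. If there is none, output a fixed unsatisfiable instance. If it takes at most $m$ values, then $\struct Y$ maps to $\{d_1,\dots,d_m\}$ and can be discarded.

Otherwise, normalise the levels to $0,\dots,m$. Every solution sends level $i$ into $B\times\{i\}$. Contract all $U$-arcs and all $V$-arcs on level $0$, and read the $V$-arcs on level $i\ge1$ as $R_i$-constraints. This gives an equisatisfiable instance of $\CSP(\struct B)$. Output the disjoint union of these instances over all remaining components.
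\end{proof}

\section{Stability of the amalgamation limit}\label{app:stability}
Counting types by means of countable closed extensions is the standard method for such limits; see~\cite{Wagner} and~\cite[Appendix~C]{BBHS}. We give a short version that applies to every free class.

\begin{proof}[Proof of \Cref{prop:stability}]
Let $\struct M$ be the limit, put $\lambda\coloneqq2^{\aleph_0}$, and let $\struct N$ be a $\lambda^+$-saturated model of its theory. Then $\struct N$ has the same age as $\struct M$. For $X\subseteq N$ and a finite $U\subseteq N\setminus X$, put
\[
 \delta(U/X)\coloneqq\alpha|U|-e(U)-e(U,X)\in\mathbb R\cup\{-\infty\},
\]
where $e(U,X)$ counts the edges between $U$ and $X$. This value does not increase when $X$ grows. It is nonzero for $U\ne\varnothing$ because $\alpha$ is irrational. Call $X$ \emph{closed} if $\delta(U/X)>0$ for all nonempty finite $U\subseteq N\setminus X$. For finite $X$ this agrees with the earlier definition.

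\emph{Closures.}
Let $A\subseteq N$ be finite. Since $F(n)\to\infty$, the finite supersets $B$ of $A$ with $\delta(B)\le\delta(A)$ have bounded size. So $\delta$ attains a minimum on the finite supersets of $A$, and any minimiser is closed. Moreover, the intersection of closed sets $X$ and $Y$ is closed, because
\[
 \delta(U/X\cap Y)\ge\delta(U\cap X/Y)+\delta(U\setminus X/X)
\]
for finite $U$ disjoint from $X\cap Y$. Hence $A$ has a least closed superset $\cl(A)$, which is finite. Directed unions of closed sets are closed, so every set of size at most $\lambda$ lies in a closed set of size at most $\lambda$.

\emph{Isomorphisms between closed sets are elementary.}
Let $g\colon X\to X'$ be such an isomorphism, and let $A\subseteq X$ be finite. Put $C\coloneqq\cl(A)\subseteq X$. Then $g(C)$ is closed in $X'$, and hence in $\cl(g(C))\subseteq X'$. By transitivity, $g(C)$ is closed in $\struct N$. A countable elementary substructure containing $C\cup g(C)$ is isomorphic to $\struct M$, so $g|_C$ extends to an automorphism of it. Thus $g$ is elementary on $A$.

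\emph{Countable extensions.}
Let $X$ be closed and $a\in N\setminus X$. We claim that $X\cup Z$ is closed for some countable $Z\subseteq N\setminus X$ containing $a$. Put $U_0\coloneqq\{a\}$. For an ordinal $\beta\ge1$, if $X\cup\bigcup_{\gamma<\beta}U_\gamma$ is not closed, choose a finite $U_\beta$ disjoint from it and a finite set $D_\beta$ of ordinals below $\beta$ such that
\[
 \delta\Bigl(U_\beta\Big/X\cup\bigcup_{\gamma\in D_\beta}U_\gamma\Bigr)<0 .
\]
Suppose that this continues for all $\beta<\omega_1$. Then, for some $\varepsilon>0$, infinitely many of these values are below $-\varepsilon$. Take $k>\alpha/\varepsilon$ such indices together with $0$, and close this set of indices under $\beta\mapsto D_\beta$. The result is finite by K\H{o}nig's lemma. Let $W$ be the union of the corresponding sets $U_\beta$. Adding these sets to $X$ in increasing order of their indices gives $\delta(W/X)\le\alpha-k\varepsilon<0$, although $X$ is closed. So the process stops at a countable stage, which proves the claim.

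\emph{Counting types.}
Let $X$ be closed with $|X|\le\lambda$, and let $a$ and $Z$ be as above. Since isomorphisms between closed sets are elementary, the type of $a$ over $X$ is determined by the isomorphism type of $(X\cup Z,a)$ over $X$. Each $z\in Z$ has at most nine neighbours in $X$, because $\delta(\{z\}/X)>0$. This isomorphism type is therefore described by a countable labelled graph with a distinguished vertex and a finite subset of $X$ for each vertex. There are at most $\lambda^{\aleph_0}=\lambda$ such descriptions. Hence the theory of $\struct M$ is $\lambda$-stable.
\end{proof}

\end{document}
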